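# Extracting many-particle entanglement entropy from mean particle numbers with a guaranteed error

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entanglement entropy of a disordered chain of interacting fermions has been inferred from the particle number variance by a trained neural network, with no error bound and with failures in rare regions. We prove that the mean particle numbers, which come from the same measurements, give the entropy at all cuts to any accuracy from polynomially many measurements. This holds for any repulsive interaction and any nonzero disorder. It needs no training set and assumes neither a gap nor localization. The key is a bound on the probability of a small many-body gap. We also prove that the variance profile cannot do the same: every predictor based on it has a nonzero error floor. Number variances do, however, bound the error of a local estimator that needs no fitted Hamiltonian.

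---

The entanglement entropy (EE) is a standard diagnostic of many-particle phases, but no probe couples to it directly. The second Rényi entropy can be obtained by interfering two copies of a system or by randomized measurements [1]. Both demand much more control than counting particles. For free fermions counting is enough, since the EE is a series in the cumulants of the particle number [2]. With interactions this series fails [3].

Berkovits [4] proposed to learn the missing relation. For a disordered interacting chain, he trained a convolutional network to map the number variance, as a function of the position of the cut, to the EE. The network was accurate on most test samples. However, it needed training samples of known EE, carried no guarantee, and failed in rare regions of high entanglement.

Other data-driven methods reconstruct the wavefunction or regress the EE on measured bit strings, and are validated numerically [5]. The guarantees known to us require a matrix product structure [6], a gapped phase [7], or approximate factorization of the state [8]. None of these can be taken for granted in a disordered chain. The Hohenberg–Kohn theorem implies that the EE is a functional of the density [9], but gives no bound on its sensitivity to noise. The usual way to obtain one is to assume a gap.

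Here we remove that assumption by showing that the disorder itself supplies a sufficient gap. To our knowledge, this gives the first polynomial guarantee for extracting the EE of an interacting disordered system from its density, with no hypothesis on its spectrum or correlations. All results are analytical, and the proofs are in the supplementary material.

We consider $N$ spinless fermions, $0<N<L$, on an open chain,

$$
H=\sum_{i=1}^{L}\epsilon_i n_i-\sum_{i=1}^{L-1}(c_i^\dagger c_{i+1}+\text{h.c.})+U\sum_{i=1}^{L-1}(n_i-\tfrac12)(n_{i+1}-\tfrac12),\qquad U\ge0. \tag{1}
$$

Reference [4] took $L=700$, $N=L/2$, $U=2.4$, and $\epsilon_i$ uniform with width $W=0.7$. The ground state $\psi$ is unique. Let $\Delta$ be the gap above it at fixed $N$.

For the region $A=\{1,\dots,j\}$, write $S_j=-\mathrm{Tr}\,\rho_A\ln\rho_A$ for the EE, $h_j=n_1+\dots+n_j$ for the particle number, and $V_j$ for the variance of $h_j$. A *snapshot* is a measurement of all the $n_i$ on a fresh copy of $\psi$. Errors will be expressed through the increasing concave function

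$$
\Phi_m(x)=mx\ln2+(1+x)\ln(1+x)-x\ln x ,
$$

which vanishes at $x=0$.

The estimator is as follows. Write $H=H(\theta)$ as the hopping term plus $\theta\cdot O$, where

$$
\theta=(\epsilon_1,\dots,\epsilon_L,U),\qquad O=\Big(n_1,\dots,n_L,\ \sum_i(n_i-\tfrac12)(n_{i+1}-\tfrac12)\Big).
$$

Let $E_0(\theta)$ be the ground-state energy, and let $\bar O$ be the average of $O$ over $M$ snapshots. Choose

$$
\hat\theta\in\arg\max_{\theta'\in\Theta}\,\big[E_0(\theta')-\theta'\cdot\bar O\big],\qquad \Theta=[-\tfrac W2,\tfrac W2]^L\times[0,U_0]. \tag{2}
$$

This is Lieb's concave maximization for inverting a density [10], applied to noisy data. The estimate $\hat S_j$ is the EE of the ground state $\hat\psi$ of $H(\hat\theta)$. If $U$ is known, it is held fixed in Eq. (2). The only data used are then the mean particle numbers $\bar h_j$.

**Result 1.** *Let $0\le U\le U_0$. Let the $\epsilon_i$ be independent, with values in $[-W/2,W/2]$ and probability densities at most $1/W_0$. Put $J=2+(U_0+W)/2$. On average over the disorder and the snapshots,*

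$$
\mathbb E\,\max_j|\hat S_j-S_j|\le\Phi_{L/2}\Big(4L^3\sqrt{J/(W_0M)}\Big). \tag{3}
$$

Thus $M=O\big(JL^6[L+\ln(1/\eta)]^2/(W_0\eta^2)\big)$ snapshots give error $\eta$ at all cuts at once. The ensemble of Ref. [4] is the case $W_0=W$.

Two estimates combine to give Eq. (3). The first holds for each realization, on average over the snapshots:

$$
\mathbb E\big[1-\langle\psi|\hat\psi\rangle^2\big]\le\frac{JL^2}{M\Delta}. \tag{4}
$$

The second holds for every $\delta>0$:

$$
\mathrm{Prob}(\Delta\le\delta)\le 4L^4\delta/W_0 . \tag{5}
$$

Equation (5) is the main step. It is an interacting, finite-density analogue of the Wegner estimate and of the isolation lemma [11], and its constant does not depend on $U$. The obstacle is that two nearly degenerate many-body states might have the same density, in which case a random potential would not split them. We show that repulsion forbids this. A small gap forces the existence of two low-energy states in one of which the particles lie systematically to the left of those in the other.

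Rare regions need no separate treatment, because Eq. (4) holds for every potential in the box. The method also supplies its own error bar. With probability at least $1-\alpha$, the infidelity is at most $JL^2/(\alpha M\hat\Delta)$, where $\hat\Delta$ is the gap of the fitted Hamiltonian.

Could a better network, given only the variances, also achieve vanishing error? As in Ref. [4], let $q$ be the squared error averaged over cuts and realizations. Result 1 gives $q\to0$ as $M\to\infty$. For the variances this is impossible.

**Result 2.** *Let $L\ge4$ be even, $N=L/2$, $U\ge0$, and let the $\epsilon_i$ be independent and uniform on $[-W/2,W/2]$, with $W>0$. There is a $q_0>0$ such that every measurable predictor of the EE from the exact values $(V_1,\dots,V_{L-1})$ has $q\ge q_0$.*

With enough snapshots, Eq. (2) therefore outperforms every such predictor on the ensemble of Ref. [4]. Result 2 is qualitative. Its proof uses the cut $j=2$ and does not estimate $q_0$, so it does not account for the size of the errors seen in Ref. [4].

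Equation (2) still requires ground-state calculations, and we do not prove that they can be done in polynomial time. When correlations are short ranged, they can be avoided. Fix a cut $j$ and a width $\ell\ge1$. From each snapshot record

$$
u=(h_{j-\ell},\dots,h_j),\qquad v=(h_j,\dots,h_{j+\ell}),
$$

truncated at the ends of the chain. Let $\hat P(u,v)$ be their normalized histogram. Define $\hat S_j^{(\ell)}$ as the Shannon entropy of the squared singular values of the matrix $\sqrt{\hat P(u,v)}$, with the root taken entry by entry.

The error of this estimator is controlled by number variances. For $i<k$,

$$
C_{ik}=\mathrm{Cov}(h_i,h_k)=\tfrac12\big[V_i+V_k-\mathrm{Var}(n_{i+1}+\dots+n_k)\big],
$$

and these covariances turn out to be nonnegative. For $m\ne j$, let $G_m$ be the sum of $\mathrm{Cov}(h_m,h_k)$ over all cuts $k$ on the opposite side of $j$ from $m$. Put

$$
R=\sum_{|m-j|>\ell}\sqrt{G_m},\qquad \kappa=\big(2+2\pi\sqrt{V_j}\big)^{1/2}.
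$$

**Result 3.** *For every potential and every $U\ge0$, on average over the snapshots,*

$$
\mathbb E\,|\hat S_j^{(\ell)}-S_j|\le 2R+2\Phi_\ell(R)+\Phi_\ell\Big(\big(2\cdot4^\ell\kappa^2/M\big)^{1/4}\Big)+\frac{3\kappa}{\sqrt M}. \tag{6}
$$

Neither $U$ nor the potential has to be known. Suppose that $\mathrm{Cov}(h_i,h_k)\le Ce^{-|i-k|/\xi}$, for the given sample or on average over disorder. Then error $\eta$ is reached with $\ell=O(\ln(1/\eta))$. The number of snapshots and the cost of the singular value decomposition are polynomial in $1/\eta$ and independent of $L$, with a degree that grows with $\xi$.

Such decay is expected in the Anderson insulator. It is not proved here, and Eq. (6) does not rely on it. The quantity $R$ can be measured, with a number of snapshots polynomial in $L$. If the window misses a sizable part of the entanglement, $R$ cannot be small.

Result 3 builds on approximations of sign-free states by Markov states, in particular that of Aizenman and Warzel [12]. Their criterion involves conditional correlations. Here these are bounded by ordinary number variances, which yields an estimator with a measurable error.

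In conclusion, the mean particle numbers of the disordered repulsive chain determine its EE stably, with polynomially many measurements and no training, whereas the variance profile does not determine it. The powers of $L$ in Eq. (3) are far too large to serve as a practical measurement budget, and we have not tried to optimize them. Sharpening them, and treating attractive interactions and higher dimensions, remain open.

## Supplementary material

### A. Monotonicity

Label the state $c^\dagger_{i_1}\cdots c^\dagger_{i_N}|0\rangle$, with $i_1<\dots<i_N$, by $h=(h_0,\dots,h_L)$. Here $h_0=0$, $h_L=N$, and each step is $0$ or $1$. The set $\Omega$ of these sequences is closed under the pointwise maximum $\vee$ and minimum $\wedge$.

A hop across bond $k$ changes only $h_k$, by $\pm1$, and has matrix element $-1$. Hops connect $\Omega$. By the Perron–Frobenius theorem the ground state is unique, with $\psi(h)>0$. Snapshots have the distribution $p=\psi^2$.

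A function $F\ge0$ on $\mathbb Z^n$ is called MTP$_2$ if $F(x\vee x')F(x\wedge x')\ge F(x)F(x')$. We use four classical facts, for functions of finite support [13].

1. Products, limits, and sums over some of the variables preserve MTP$_2$.
2. Under an MTP$_2$ distribution, increasing functions have nonnegative covariance (the FKG inequality).
3. Under an MTP$_2$ distribution, the conditional law of some variables, given others, increases stochastically with the given values.
4. Stochastically ordered laws can be coupled so that the two samples are ordered pointwise.

Distinct ordered integer vectors differ by at least $1$ in the sum of their entries. So if $P'$ stochastically dominates $P$, fact 4 bounds their total variation distance:

$$
\mathrm{TV}(P,P')\le\sum_k\big(\langle h_k\rangle_{P'}-\langle h_k\rangle_P\big). \tag{7}
$$

**Lemma.** *For $U\ge0$ and any potential, $\psi(h)$ is MTP$_2$, and $\langle h|e^{-\tau H}|h'\rangle$ is MTP$_2$ in $(h,h')$.*

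Positive association of heights is known for the six-vertex model and the clean XXZ chain [14]. We give a direct proof for arbitrary potentials.

*Proof.* The potential energy is linear in $h$, and

$$
(n_k-\tfrac12)(n_{k+1}-\tfrac12)=\tfrac12(h_{k+1}-h_{k-1}-1)^2-\tfrac14 .
$$

The only terms of the diagonal energy $H_d$ that involve two heights are therefore $-Uh_{k-1}h_{k+1}$. Hence $e^{-sH_d}$ is MTP$_2$ on $\Omega$ for $s>0$.

Let $T_k=c_k^\dagger c_{k+1}+\text{h.c.}$ For $0<s\le1$, the kernel of $1+sT_k$ equals $s^{|h_k-h_k'|}$ on the set

$$
\{(h,h')\in\Omega^2:\ h_i=h'_i\text{ for all }i\ne k\},
$$

and vanishes elsewhere. This set is closed under $\vee$ and $\wedge$, and $s^{|x-x'|}$ is MTP$_2$. So the kernel is MTP$_2$.

By fact 1, the same is true of

$$
e^{-\tau H}=\lim_{n\to\infty}\Big[e^{-\tau H_d/n}\prod_k\big(1+\tau T_k/n\big)\Big]^n
$$

and of $\psi(h)\propto\lim_{\tau\to\infty}e^{\tau E_0}\sum_{h'}\langle h|e^{-\tau H}|h'\rangle$. ∎

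In particular $C_{ik}\ge0$. Moreover, for any set $I$ of cuts,

$$
\mathbb E\,\mathrm{Cov}(h_i,h_k\,|\,h_I)\le \mathrm{Cov}(h_i,h_k). \tag{8}
$$

Indeed, the difference between the two sides is the covariance of $\mathbb E[h_i|h_I]$ and $\mathbb E[h_k|h_I]$. Both are increasing by fact 3, so fact 2 applies.

### B. The gap: proof of Eq. (5)

*An increasing excited state.* This step adapts a known argument for monotone Markov chains [15]. Define

$$
P_\tau f=\psi^{-1}e^{-\tau(H-E_0)}(\psi f).
$$

Then $P_\tau f(h)$ is the conditional mean of $f(h')$, given $h$, under the MTP$_2$ weight $\langle h|e^{-\tau H}|h'\rangle\psi(h')$. By fact 3, $P_\tau$ maps increasing functions to increasing functions.

The indicators of the sets $\{h:h\ge h'\}$ span all functions on $\Omega$. So there is an increasing $g$ for which $\psi g$ overlaps the first excited level. The limit

$$
f=\lim_{\tau\to\infty}e^{\tau\Delta}P_\tau\big(g-\langle g\rangle_p\big)
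$$

is nonzero and increasing, has zero mean, and satisfies $(H-E_0)\psi f=\Delta\,\psi f$.

*Two low-energy states.* Split $f=f_+-f_-$ into its positive and negative parts, both nonzero, and put $\phi_\pm=\psi f_\pm$. These vectors are nonnegative and have disjoint supports, so $\langle\phi_+|H|\phi_-\rangle\le0$. Taking the product of the eigenvalue equation with $\phi_\pm$ gives

$$
\langle\phi_\pm|H-E_0|\phi_\pm\rangle=\Delta\|\phi_\pm\|^2+\langle\phi_+|H|\phi_-\rangle\le\Delta\|\phi_\pm\|^2. \tag{9}
$$

Let $\langle\cdot\rangle_\pm$ denote averages in the normalized states $\phi_\pm$. Since $f_+^2$ is increasing and $f_-^2$ is decreasing, fact 2 gives $\langle F\rangle_+\ge\langle F\rangle_p\ge\langle F\rangle_-$ for every increasing $F$. The two distributions are thus stochastically ordered. Their total variation distance is $1$, because their supports are disjoint.

By Eq. (7), some $k$ has $\langle h_k\rangle_+-\langle h_k\rangle_-\ge1/L$. Put $d_i=\langle n_i\rangle_+-\langle n_i\rangle_-$. The $d_i$ sum to zero, so

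$$
\sum_i|d_i|\ge2/L. \tag{10}
$$

*Response to the potential.* Let $e_i(s)$ be the ground-state energy when $\epsilon_i$ is shifted by $s$. It is concave in $s$. Its derivative $\nu_i(s)\in[0,1]$ is the ground-state occupation of site $i$, and is nonincreasing.

Use $\phi_\pm$ as trial states. For $s>0$ and either choice of state, Eq. (9) gives

$$
s\,\nu_i(s)\le e_i(s)-e_i(0)\le\Delta+s\langle n_i\rangle_\pm,
$$

$$
-s\,\nu_i(-s)\le e_i(-s)-e_i(0)\le\Delta-s\langle n_i\rangle_\pm .
$$

Choose the state with the smaller occupation in the first line and the one with the larger in the second. Then

$$
X_i:=\nu_i(-s)-\nu_i(s)\ge|d_i|-2\Delta/s .
$$

Now take $s=2L^2\delta$. If $\Delta\le\delta$, Eq. (10) gives $\sum_iX_i\ge1/L$.

On the other hand, $X_i\ge0$ for every potential. With the other site energies fixed, $\langle n_i\rangle$ is a monotone function of $\epsilon_i$ with values in $[0,1]$. Hence $\int X_i\,d\epsilon_i\le2s$, and $\mathbb EX_i\le2s/W_0$. Markov's inequality gives

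$$
\mathrm{Prob}(\Delta\le\delta)\le L\cdot L\cdot 2s/W_0=4L^4\delta/W_0 .\qquad∎
$$

### C. The inversion: proof of Eq. (4) and Result 1

We use Winter's continuity bound [16]. Let two states of a system $XY$ have trace distance $\frac12\|\rho-\rho'\|_1\le x$, with $\dim X\le2^m$. Suppose that $X$ is classical in both states, or that $Y$ is classical in both (which includes trivial $Y$). Then their conditional entropies $S(X|Y)$ differ by at most $\Phi_m(x)$.

Write $\hat H=H(\hat\theta)$, $\hat E_0=E_0(\hat\theta)$ and $\zeta=\hat\theta-\theta$. Let $o$ and $\hat o$ be the expectations of $O$ in $\psi$ and $\hat\psi$. Define

$$
B=\langle\hat\psi|H-E_0|\hat\psi\rangle+\langle\psi|\hat H-\hat E_0|\psi\rangle=\zeta\cdot(o-\hat o).
$$

Both terms of the sum are nonnegative, and

$$
B\ge\max(\Delta,\hat\Delta)\big(1-\langle\psi|\hat\psi\rangle^2\big). \tag{11}
$$

The gradient at $\hat\theta$ of the function in Eq. (2) is $\hat o-\bar O$. Since $\theta\in\Theta$ and $\Theta$ is convex, maximality gives $(\hat o-\bar O)\cdot(\theta-\hat\theta)\le0$. Therefore

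$$
B\le\zeta\cdot(o-\bar O).
$$

Let $K$ be the covariance matrix of $O$ in $\psi$. Its rank is at most $L$, because $N$ is fixed, and $o-\bar O$ lies in its range. Put $Q=(o-\bar O)^TK^+(o-\bar O)$, where $K^+$ is the pseudoinverse. Then $\mathbb EQ\le L/M$, and the Cauchy–Schwarz inequality gives

$$
B^2\le(\zeta^TK\zeta)\,Q .
$$

Now $\hat H=H+\zeta\cdot O$, and $\psi$ is an eigenvector of $H$. The spectrum of $\hat H$ has width at most $JL$. Hence

$$
\zeta^TK\zeta=\mathrm{Var}_\psi(\hat H)\le\langle\psi|(\hat H-\hat E_0)^2|\psi\rangle\le JL\,B .
$$

It follows that $B\le JLQ$ and $\mathbb EB\le JL^2/M$. With Eq. (11), this proves Eq. (4). With Markov's inequality, it also proves the error bar involving $\hat\Delta$.

Let $D=(1-\langle\psi|\hat\psi\rangle^2)^{1/2}$ be the trace distance between the two states. Equation (5) gives

$$
\mathbb E\,\Delta^{-1/2}\le\int_0^\infty\min\Big(1,\frac{4L^4}{W_0x^2}\Big)dx=\frac{4L^2}{\sqrt{W_0}} .
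$$

By Eq. (4) and Jensen's inequality, $\mathbb ED\le4L^3\sqrt{J/(W_0M)}$.

At every cut, the smaller side has dimension at most $2^{L/2}$, and its two reduced states are within trace distance $D$. So $\max_j|\hat S_j-S_j|\le\Phi_{L/2}(D)$. Concavity of $\Phi_{L/2}$ gives Eq. (3). ∎

### D. The variance profile: proof of Result 2

The best mean-square predictor is the conditional expectation. It therefore suffices to show that $S_2$ is not almost surely a function of $(V_1,\dots,V_{L-1})$.

Potentials are taken modulo a constant, which leaves $L-1$ parameters. The state is real analytic in them. In explicit equations we write the interaction as $U\sum n_in_{i+1}$, absorbing the difference into the potential. We write $\mu=\langle n_1\rangle$, so that $V_1=\mu(1-\mu)$.

*$S_2$ is analytic whenever $2\le N\le L-2$.* It is enough to show that the reduced state of sites 1 and 2 is positive definite. Its empty and doubly occupied blocks are positive. Its singly occupied block is singular only if $\psi(10x)=c\,\psi(01x)$ for some $c>0$ and all configurations $x$ of sites $3,\dots,L$.

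Suppose this holds. Subtract $c$ times the eigenvalue equation at $01x$ from the one at $10x$. With $c_0=c(\epsilon_1-\epsilon_2)-1+c^2$, this gives

$$
(c_0-cUx_3)\,\psi(01x)=
\begin{cases}\ \ \psi(11x'),&x_3=1,\\ -c\,\psi(00x'),&x_3=0,\end{cases}
$$

where $x'$ is $x$ with site 3 flipped. Both cases occur. The first requires $c_0>0$ and the second $c_0<0$, a contradiction.

*Reduction to two Jacobians.* By second-order perturbation theory $\partial\mu/\partial\epsilon_1<0$, and $\mu$ runs from $1$ to $0$ as $\epsilon_1$ increases. So $\Sigma=\{\mu=\frac12\}$ is the graph of an analytic function of the other parameters, and is a connected analytic manifold. At half filling it contains the clean chain, by particle–hole symmetry.

Consider the Jacobian determinants of

$$
(\mu,V_2,\dots,V_{L-1})\quad\text{and}\quad(S_2,V_2,\dots,V_{L-1}).
$$

We show below that both are nonzero at some point of $\Sigma$. By analyticity, both are then nonzero at points of $\Sigma$ arbitrarily close to the clean chain, where the disorder has positive density.

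Near such a point, $(\mu,V_2,\dots,V_{L-1})$ are coordinates and $\partial S_2/\partial\mu\ne0$. The reflection $\mu\mapsto1-\mu$ in these coordinates preserves all the $V_k$ and maps null sets to null sets. It changes $S_2$ whenever $\mu\neq\frac12$. So $S_2$ is not almost surely a function of the $V_k$.

*The case $L=4$, $N=2$.* Set $\epsilon_3=0$ and $\epsilon_4=-1/z$. Write the energy as $E-1/z$, and put

$$
(\alpha,\beta,\gamma)=(\psi_{1001},\psi_{0101},\psi_{0011}).
$$

The eigenvalue equations are

$$
(\epsilon_1-E)\alpha=\beta+\psi_{1010},\qquad(\epsilon_2-E)\beta=\alpha+\gamma+\psi_{0110},\qquad(U-E)\gamma=\beta,
$$

$$
(z^{-1}+\epsilon_1-E)\psi_{1010}=\alpha+\psi_{0110}+\psi_{1100},
$$

$$
(z^{-1}+\epsilon_2+U-E)\psi_{0110}=\beta+\psi_{1010},
$$

$$
(z^{-1}+\epsilon_1+\epsilon_2+U-E)\psi_{1100}=\psi_{1010}.
$$

The last three equations give the amplitudes with site 4 empty as $z$ times analytic functions. What remains is an analytic perturbation of a nondegenerate one-particle problem on three sites. The state is therefore analytic in $(\epsilon_1,\epsilon_2,z)$ through $z=0$. Up to $O(z^3)$,

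$$
\psi_{1010}=z\alpha,\qquad\psi_{0110}=z\beta-z^2(\gamma+U\beta),\qquad\psi_{1100}=z^2\alpha .
$$

At $z=0$, the first three equations can be solved for $\epsilon_1,\epsilon_2$ given any positive unit vector $(\alpha,\beta,\gamma)$. There $\mu=\alpha^2$ and $V_2=\gamma^2(1-\gamma^2)$. Also,

$$
r:=\sqrt{V_3}=z\sqrt{1-\gamma^2}+O(z^2)
$$

extends analytically through $z=0$. On $\mu=\frac12$ we have $\gamma^2<\frac12$, so $(\mu,V_2,r)$ are analytic coordinates near $z=0$. Thus the first Jacobian is nonzero for small $r>0$.

Two Schmidt weights at the cut $j=2$ stay positive as $r\to0$. The other two are

$$
\psi_{1100}^2=z^4\alpha^2+O(z^5),\qquad
\frac{(\alpha\psi_{0110}-\beta\psi_{1010})^2}{\alpha^2+\beta^2+O(z)}=\frac{z^4\alpha^2(\gamma+U\beta)^2}{1-\gamma^2}+O(z^5).
$$

Hence $S_2=F-4\omega\,r^4\ln r$, with $F$ and $\omega$ analytic through $r=0$, and

$$
\omega\big|_{r=0}=\frac{\alpha^2}{(1-\gamma^2)^2}\Big[1+\frac{(\gamma+U\beta)^2}{1-\gamma^2}\Big].
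$$

At $r=0$, fixing $V_2$ fixes $\gamma$, and $\beta^2=1-\gamma^2-\alpha^2$. So

$$
\frac{\partial\omega}{\partial\mu}=\frac1{(1-\gamma^2)^2}\Big[1+\frac{(\gamma+U\beta)(\gamma+U\beta-U\alpha^2/\beta)}{1-\gamma^2}\Big].
$$

At $\alpha^2=\frac12$ this tends to $1$ as $\gamma\to0$. Fix $\gamma>0$ small enough that it is nonzero. If $\partial S_2/\partial\mu$ vanished for all small $r>0$, then $\ln r$ would be a ratio of functions analytic at $r=0$, which is impossible. So both Jacobians are nonzero at some point of $\Sigma$.

*Longer chains.* Append a site $L+1$ with potential $1/z$. Alternatively, append one with potential $-1/z$ and add a particle. As above, the state is analytic through $z=0$, where it reduces to that of the shorter chain with $\epsilon_L$ possibly shifted.

The new variance satisfies $\sqrt{V_L}=c_1z+O(z^2)$, where $c_1^2$ is $\langle n_L\rangle$ or $1-\langle n_L\rangle$, and so is positive. Use $z$ as the new variable and $\sqrt{V_L}$ as the new function. At $z=0$ each Jacobian is block triangular and equals, up to sign, $c_1$ times the old one. Both therefore remain nonzero for small $z>0$. Since $\partial\mu/\partial\epsilon_1\ne0$, we can stay on $\Sigma$ by adjusting $\epsilon_1$. Induction reaches every even $L$ with $N=L/2$. ∎

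### E. The local estimator: proof of Result 3

For $a\le j\le b$, let $P(u,v)$ be the exact law of $u=(h_a,\dots,h_j)$ and $v=(h_j,\dots,h_b)$. Let $S[a,b]$ be the entropy of the squared singular values of $\sqrt{P(u,v)}$. Because $\psi=\sqrt p$, we have $S[0,L]=S_j$.

*Removing the far left.* Fix $b$ and $a'<a$, with $j-a\le\ell$. Put $y=(h_{a'},\dots,h_j)$, and define

$$
\varphi_y(v)=\sqrt{P(v|y)},\qquad \sigma_i=\mathbb E\big[\,|\varphi_y\rangle\langle\varphi_y|\ \big|\ h_i,\dots,h_j\big].
$$

Then $\sigma_{a'}$ is pure, and $S[a',b]=S(\mathbb E\sigma_a)$.

Fix $i<j$ and the values $h_{i+1},\dots,h_j$. Then $h_i$ takes at most two consecutive values. Call their probabilities $q_0$ (lower) and $q_1$ (upper). Let $d$ be the increase in the conditional mean of $\sum_{k=j+1}^bh_k$ from the lower value to the upper one. Then

$$
q_0q_1d=\sum_{k=j+1}^b\mathrm{Cov}(h_i,h_k\,|\,h_{i+1},\dots,h_j),\qquad \mathbb E[q_0q_1d]\le G_i, \tag{12}
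$$

where the inequality follows from Eq. (8) and $C_{ik}\ge0$.

By facts 3 and 4, the two conditional laws of $y$ have a coupling $\pi$ with $y^0\le y^1$. By fact 3 and Eq. (7), the $\pi$-average of $\mathrm{TV}\big(P(\cdot|y^0),P(\cdot|y^1)\big)$ is at most $d$. For $c=0,1$, the vectors

$$
|\Psi_c\rangle=\sum_{y^0,y^1}\sqrt{\pi(y^0,y^1)}\;|y^0,y^1\rangle|\varphi_{y^c}\rangle
$$

purify the two values of $\sigma_i$. Since $\sum\sqrt{PP'}\ge1-\mathrm{TV}(P,P')$, their overlap $F\in[0,1]$ is at least $1-d$.

The Holevo quantity $\chi=S(\sum q_c\sigma^c)-\sum q_cS(\sigma^c)$ of an ensemble cannot increase under a partial trace (compare Ref. [17]). For the two values of $\sigma_i$, it is thus at most the entropy of $\sum_cq_c|\Psi_c\rangle\langle\Psi_c|$. The eigenvalues $\lambda,1-\lambda$ of this mixture satisfy

$$
\lambda(1-\lambda)=q_0q_1(1-F^2)\le2q_0q_1d .
$$

The inequality $\ln(1/\lambda)\le(1-\lambda)/\sqrt\lambda$ bounds the binary entropy by $\sqrt{2\lambda(1-\lambda)}$. With Eq. (12) and Jensen's inequality, we obtain $\mathbb ES(\sigma_{i+1})-\mathbb ES(\sigma_i)\le2\sqrt{G_i}$. Summing over $a'\le i<a$ gives

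$$
\mathbb ES(\sigma_a)\le2R_-,\qquad R_-=\sum_{i<a}\sqrt{G_i}. \tag{13}
$$

Next put $\varphi_u(v)=\sqrt{P(v|u)}$. Revealing $h_i$ changes the conditional law of $v$ by a total variation whose conditional mean is at most $2q_0q_1d$. The triangle inequality and Eq. (12) then give

$$
\mathbb E\,\mathrm{TV}\big(P(\cdot|y),P(\cdot|u)\big)\le2\sum_{i<a}G_i .
$$

By convexity of the trace norm,

$$
\mathbb E\,\tfrac12\big\|\sigma_a-|\varphi_u\rangle\langle\varphi_u|\big\|_1\le\mathbb E\sqrt{1-\langle\varphi_y|\varphi_u\rangle^2}\le\Big(4\sum_{i<a}G_i\Big)^{1/2}\le2R_- . \tag{14}
$$

The ensembles $\{\sigma_a(u)\}$ and $\{|\varphi_u\rangle\langle\varphi_u|\}$ have the same weights $P(u)$. Their Holevo quantities are $S[a',b]-\mathbb ES(\sigma_a)$ and $S[a,b]$, respectively.

Each Holevo quantity equals the Shannon entropy of $u$ minus the conditional entropy of $u$ given the right-hand system. That system determines $h_j$, so the conditional entropy is that of at most $\ell$ classical bits, namely $n_{a+1},\dots,n_j$. Winter's bound, with Eqs. (13) and (14), gives

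$$
\big|S[a',b]-S[a,b]\big|\le2R_-+\Phi_\ell(2R_-).
$$

*Removing the far right.* The mirror-image argument removes the cuts beyond $b$, with $R_+=\sum_{k>b}\sqrt{G_k}$. Take $a=\max(0,j-\ell)$ and $b=\min(L,j+\ell)$, and pass from $[0,L]$ to $[a,L]$ to $[a,b]$. Since $R_-+R_+=R$ and $\Phi_\ell$ is concave,

$$
\big|S_j-S[a,b]\big|\le2R+2\Phi_\ell(R). \tag{15}
$$

*Sampling error.* Let $p_n$ be the probability that $h_j=n$, and $\hat p_n$ its observed frequency. The Cauchy–Schwarz inequality with weights $1+(n-\langle h_j\rangle)^2/V_j$ gives $\sum_n\sqrt{p_n}\le\kappa$.

The matrices $\sqrt P$ and $\sqrt{\hat P}$ are block diagonal in $h_j$. Each entropy is therefore the Shannon entropy of $h_j$, plus the conditional entropy of at most $\ell$ qubits given the classical variable $h_j$.

By Winter's bound, the conditional entropies differ by at most $\Phi_\ell(x)$, where $x=\|\sqrt{\hat P}-\sqrt P\|_2$. Each entry satisfies

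$$
\mathbb E\big(\sqrt{\hat P}-\sqrt P\big)^2\le\min(1/M,\,2P)\le\sqrt{2P/M}.
$$

There are at most $4^\ell$ entries for each value of $h_j$. Hence

$$
\mathbb Ex^2\le2^\ell\kappa\sqrt{2/M}. \tag{16}
$$

The two Shannon entropies differ by

$$
-\sum_n\hat p_n\ln(\hat p_n/p_n)+\sum_n(\hat p_n-p_n)\ln(1/p_n).
$$

The first sum is nonnegative. By Jensen's inequality, its mean is at most $\sum_np_n\ln\big(1+1/(Mp_n)\big)\le\kappa/\sqrt M$.

The second sum has mean zero and variance at most $\sum_np_n\ln^2p_n/M\le16\kappa/(e^2M)$. The mean absolute difference of the Shannon entropies is thus at most $3\kappa/\sqrt M$. Adding this to Eq. (15) and to $\mathbb E\,\Phi_\ell(x)$, bounded by Eq. (16) and concavity, gives Eq. (6). ∎

## References

1. R. Islam et al., Nature **528**, 77 (2015); A. Elben et al., Phys. Rev. Lett. **120**, 050406 (2018).
2. I. Klich and L. Levitov, Phys. Rev. Lett. **102**, 100502 (2009).
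3. B. Hsu, E. Grosfeld and E. Fradkin, Phys. Rev. B **80**, 235412 (2009).
4. R. Berkovits, arXiv:1810.00346.
5. G. Torlai et al., Nat. Phys. **14**, 447 (2018); M. Rieger, M. Reh and M. Gärttner, arXiv:2309.07556; A. Saleh, arXiv:2606.22713.
6. M. Cramer et al., Nat. Commun. **1**, 149 (2010).
7. H.-Y. Huang, R. Kueng, G. Torlai, V. V. Albert and J. Preskill, Science **377**, eabk3333 (2022).
8. B. Vermersch et al., arXiv:2311.08108.
9. L.-A. Wu, M. S. Sarandy, D. A. Lidar and L. J. Sham, arXiv:quant-ph/0512031; V. V. França and I. D'Amico, arXiv:1007.1172. For the lattice theorem, see M. Penz and R. van Leeuwen, arXiv:2106.15370, and M. A. L. Marques, I. D'Amico and S. Pittalis, arXiv:2611.32370.
10. E. H. Lieb, Int. J. Quantum Chem. **24**, 243 (1983); Q. Wu and W. Yang, J. Chem. Phys. **118**, 2498 (2003).
11. F. Wegner, Z. Phys. B **44**, 9 (1981); K. Mulmuley, U. V. Vazirani and V. V. Vazirani, Combinatorica **7**, 105 (1987).
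12. M. Aizenman and S. Warzel, arXiv:2406.10194. See also M. B. Hastings, J. Math. Phys. **57**, 015210 (2016), and T.-H. Yang, M. Soleimanifar, T. Bergamaschi and J. Preskill, arXiv:2410.23152.
13. C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971); R. Ahlswede and D. E. Daykin, Z. Wahrsch. Verw. Gebiete **43**, 183 (1978); S. Karlin and Y. Rinott, J. Multivariate Anal. **10**, 467 (1980); V. Strassen, Ann. Math. Statist. **36**, 423 (1965).
14. K. Ryan, arXiv:2608.21306, and references therein.
15. Ş. Nacu, Probab. Theory Relat. Fields **127**, 177 (2003).
16. A. Winter, Commun. Math. Phys. **347**, 291 (2016), Lemma 2.
17. W. Roga, M. Fannes and K. Życzkowski, Phys. Rev. Lett. **105**, 040505 (2010).
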